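\documentclass[a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\K}{\mathcal{K}}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\title{A direct proof that the optimal charge qubit is a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mazzoleni, Muratov and Ruffini proved that, for small charge, their shape optimization problem for a superconducting qubit has solutions, and that these are $C^{2,\alpha}$-nearly spherical. We give a short proof of a stronger statement: the ball is the only solution, and the energy excess of any set controls the square of its asymmetry. The argument combines an energy identity with the Sobolev, Poincar\'e and Faber--Krahn inequalities. It needs no free boundary regularity, penalization, surgery or shape derivatives.
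\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

We are concerned with the Hartree energy
\[
E_q(u):=\int_{\R^3}|\nabla u|^2\,dx+\frac q2\int_{\R^3}\int_{\R^3}\frac{u^2(x)\,u^2(y)}{|x-y|}\,dx\,dy,
\]
where $q\ge0$ is the charge, and with its ground state level on a measurable set $\Om\subset\R^3$,
\[
E_q(\Om):=\inf\Big\{E_q(u) : u\in H^1_0(\Om),\ \int_\Om u^2\,dx=1\Big\}.
\]
This quantity was proposed by Mazzoleni, Muratov and Ruffini \cite{mmr} as a model for the Cooper pairs confined to a superconducting island $\Om$. Writing $B=B_1$ for the unit ball, the search for the best island of given volume is the problem
\begin{equation}\label{eq:min}
\inf\big\{E_q(\Om) : \Om\subset\R^3,\ |\Om|=|B|\big\}.
\end{equation}
For $q=0$ it is solved by the Faber--Krahn inequality. For $q>0$ symmetrization fails, because it raises the Coulomb term while lowering the Dirichlet term.

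The main theorem of \cite{mmr} says that for every $\eps>0$ there is $\alpha\in(0,1)$ such that, for all sufficiently small $q>0$, problem \eqref{eq:min} has a solution, and every solution satisfies
\begin{equation}\label{eq:nearly}
\partial\Om=\big\{(1+\varphi(x))x : x\in\partial B\big\},\qquad \|\varphi\|_{C^{2,\alpha}}\le\eps.
\end{equation}
Here sets are necessarily understood up to translations and negligible modifications. The proof goes through a chain of penalized problems, the regularity theory of Alt and Caffarelli \cite{alca}, the sharp quantitative Faber--Krahn inequality of \cite{brdeve}, and a surgery argument.

Topaloglu \cite{top} then showed that the solutions are balls, as conjectured in \cite{mmr}. He proves a stability estimate for nearly spherical sets and relies on \eqref{eq:nearly} to apply it to minimizers. According to \cite{top}, an anonymous preprint reaches the same conclusion by the implicit function theorem. For a related energy, Mazzoleni, Moraschi and Ruffini \cite{mmor} likewise pass from near sphericity to rigidity, by a second shape derivative. Our purpose is to bypass the regularity step altogether, by comparing the ball directly with an arbitrary competitor.

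\subsection{Main result and strategy of its proof}
For $|\Om|=|B|$, let $\mathcal A(\Om):=\min_{x\in\R^3}|\Om\Delta(B+x)|/|B|$ be the Fraenkel asymmetry.

\begin{theorem}\label{thm:main}
There are universal constants $q^*,\sigma>0$ such that, for all $0\le q\le q^*$ and all measurable $\Om\subset\R^3$ with $|\Om|=|B|$,
\begin{equation}\label{eq:main}
E_q(\Om)\ge E_q(B)+\sigma\,\mathcal A(\Om)^2.
\end{equation}
In particular $B$ solves \eqref{eq:min}, and every solution is a translate of $B$ up to a negligible set. Thus \eqref{eq:nearly} holds with $\varphi\equiv0$, for every $\eps>0$ and every $\alpha\in(0,1)$.
\end{theorem}

\begin{remark}
At $q=0$, estimate \eqref{eq:main} is the three-dimensional case of the theorem of Brasco, De Philippis and Velichkov \cite{brdeve}, which is therefore reproved here and not used. A different proof of that theorem, based on level sets and a strong quantitative isoperimetric inequality, is given in \cite{gmr}.
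\end{remark}

The proof of Theorem~\ref{thm:main} has three steps.
\begin{enumerate}
\item Let $w$ be the radial ground state on $B$. Since the Coulomb energy is convex in $u^2$, the difference $E_q(u)-E_q(w)$ is bounded below by a quadratic form $Q(u)$ in which the potential is frozen at that of $w$.
\item We continue $w$ outside $B$ as a negative harmonic function $z$. An identity expresses $Q(u)$ in terms of the Dirichlet integral of $u-z$ on $\{u>0\}$, a weighted volume of $\{u>0\}\Delta B$, and a negative term of size $\pi^2\|u-w\|_{2}^2$. On a ball slightly smaller than $B$, the negative term is absorbed by a Poincar\'e inequality with constant $10>\pi^2$. On the remaining set, which has small measure, it is absorbed by the Sobolev inequality. All that is required of $\{u>0\}$ is to be close to $B$ in measure.
\item Closeness in measure holds for every function of low energy, by compactness.
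\end{enumerate}

\begin{remark}[Relation to earlier arguments]
Freezing the potential and comparing with a radial continuation of $w$ are both found in \cite[Section 2]{top}. Lemma~\ref{le:identity} is a variant of the identity given there for Lipschitz domains, with the surface integral replaced by a volume integral so that it makes sense on any set. The weighted volume in step (2) is a version of the asymmetry used in \cite{brdeve}, and step (3) is a standard concentration-compactness argument in the spirit of \cite{lieb,lions}. The new ingredient is Lemma~\ref{le:sobolev}, which takes the place of the regularity theory, and its combination with Lemma~\ref{le:poincare}. No result of \cite{mmr} or \cite{top} is used.
\end{remark}

\medskip{\bf Plan of the paper.} Section~\ref{sec:prelim} describes the ground state on the ball and proves the Poincar\'e inequality and the compactness lemma. Section~\ref{sec:coercive} carries out step (2). Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

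\section{Preliminaries}\label{sec:prelim}

Functions are extended by zero to $\R^3$, and integrals and norms $\|\cdot\|_p$ are over $\R^3$ unless a domain is indicated. We write $r=|x|$, and primes denote radial derivatives. The letter $C$ stands for positive universal constants, which may change from line to line. As usual, $H^1_0(\Om)$ consists of the functions in $H^1(\R^3)$ that vanish quasi-everywhere outside $\Om$. The proof of Theorem~\ref{thm:main} only uses that they vanish almost everywhere there, so we work in the cone
\[
\K:=\big\{u\in H^1(\R^3) : u\ge0,\ |\{u>0\}|\le|B|\big\}.
\]

The Coulomb form $D(f,g):=\iint f(x)g(y)|x-y|^{-1}dx\,dy$ satisfies $D(f,f)\ge0$ whenever $D(|f|,|f|)<\infty$, see \cite[Theorem 9.8]{LiebLoss}. By the Cauchy--Schwarz and Hardy inequalities,
\begin{equation}\label{eq:hardy}
\int\frac{u^2(y)}{|x-y|}\,dy\le2\|u\|_2\|\nabla u\|_2\qquad\text{for all }u\in H^1(\R^3),\ x\in\R^3.
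\end{equation}

The first Dirichlet eigenvalue of $B$ is $\pi^2$, with normalized eigenfunction $w_0=\sin(\pi r)/(\sqrt{2\pi}\,r)$. We use the classical Faber--Krahn inequality \cite{henrot} in the form
\begin{equation}\label{eq:fk}
\pi^2\|f\|_2^2\le\Big(\frac{|\{f>0\}|}{|B|}\Big)^{2/3}\|\nabla f\|_2^2\qquad\text{for all }f\in\K.
\end{equation}
We also use its equality case: if $f\in\K$, $\|f\|_2=1$ and $\|\nabla f\|_2^2=\pi^2$, then $f$ is a translate of $w_0$. This follows from the P\'olya--Szeg\H{o} inequality and its equality case \cite{brzi}.

\subsection{The ground state on the ball}
By the direct method, $E_q$ has a nonnegative minimizer among the radial functions in $H^1_0(B)$ with unit $L^2$ norm. We fix one and call it $w=w_q$. Set
\[
V:=w^2\star\frac1{|x|},\qquad \lambda:=\|\nabla w\|_2^2+qD(w^2,w^2),\qquad c:=\lambda-qV.
\]
Since $V$ is radial, the Euler--Lagrange equation is $-\Delta w=cw$ in $B$. By \eqref{eq:hardy} $c$ is bounded, so that $w\in W^{2,6}(B)\subset C^1(\overline B)$. We define
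\[
\beta:=-w'(1),\qquad z:=\begin{cases}w&\text{if }r\le1,\\ -\beta\,(1-1/r)&\text{if }r\ge1.\end{cases}
\]
The function $z$ is of class $C^1$, is harmonic outside $\overline B$, and has $\nabla z\in L^2(\R^3)$. Hence
\begin{equation}\label{eq:z}
\int\nabla u\cdot\nabla z\,dx=\int c\,w\,u\,dx\qquad\text{for all }u\in H^1(\R^3).
\end{equation}

\begin{lemma}\label{le:ball}
There are $q_0>0$ and $a_0\in[1/2,1)$ such that, for $0\le q\le q_0$:
\begin{enumerate}
\item[(i)] $E_q(w)\le\pi^2+Cq$, and $c\le99/10$ in $\R^3$;
\item[(ii)] $1<\beta\le C$, $\ |z|+|\nabla z|\le C$ in $\R^3$, and $w\ge(1-r)/C$ in $B$;
\item[(iii)] $|\nabla z|^2-\beta^2\ge|z|$ for $a_0\le r\le1$, and $\beta^2-|\nabla z|^2\ge|z|$ for $r\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\pi^2\le\|\nabla w\|_2^2\le E_q(w)\le E_q(w_0)\le\pi^2+Cq$. With \eqref{eq:hardy}, this shows that $c\to\pi^2$ uniformly as $q\to0$. Since $\pi^2<9.87$, (i) follows.

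As the first eigenvalue is simple, $w\to w_0$ in $H^1_0(B)$, and so $\Delta(w-w_0)\to0$ in $L^6(B)$. By the $W^{2,p}$ estimate \cite[Theorem 9.15 and Lemma 9.17]{GT}, $w\to w_0$ in $C^1(\overline B)$. This gives (ii), because $w_0>0$ in $B$ and $-w_0'(1)=\sqrt{\pi/2}>1$.

For $r\ge1$ we have $\beta^2-|\nabla z|^2=\beta^2(1-r^{-4})\ge\beta(1-1/r)=|z|$. For $r\le1$, consider $g:=(w')^2-\beta^2-w$, which satisfies $g(1)=0$ and $g'=w'(2w''-1)$. The equation $w''=-2w'/r-cw$ shows that $w''\to w_0''$ uniformly on $[1/2,1]$, and that $w''(1)=2\beta$. In particular $g'(1)=-\beta(4\beta-1)<0$ when $q=0$. Hence there is a fixed interval $[a_0,1]$ on which $g'<0$, and so $g\ge0$, for all small $q$.
\end{proof}

From now on we assume $0\le q\le q_0$.

\subsection{A Poincar\'e inequality}
What matters in the next lemma is that the constant exceeds $\pi^2$, although $v$ need not vanish on the boundary.

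\begin{lemma}\label{le:poincare}
Let $0<a\le1$ and let $v\in H^1(B_a)$ satisfy $\int_{B_a}v\,dx=0$ and $\int_{\partial B_a}v(x)\,x\,d\mathcal H^2=0$. Then
\[
\int_{B_a}|\nabla v|^2\,dx\ge10\int_{B_a}v^2\,dx.
\]
\end{lemma}

\begin{proof}
By scaling we may take $a=1$. Expanding $v$ in spherical harmonics, it suffices to prove that each coefficient $f(r)$ of degree $\ell$ satisfies
\[
\int_0^1\big(r^2(f')^2+\ell(\ell+1)f^2\big)\,dr\ge10\int_0^1r^2f^2\,dr.
\]
If $\ell=0$, then $f$ has zero mean on $B$. The nonconstant radial Neumann eigenfunctions of $B$ are $\sin(kr)/r$ with $k>0$ and $\tan k=k$. This equation forces $k>5\pi/4$, so the eigenvalues $k^2$ exceed $10$.

If $\ell=1$, then $f(1)=0$. Thus $\int_0^1r^2(f')^2\,dr\ge\pi^2\int_0^1r^2f^2\,dr$, and the inequality holds with constant $\pi^2+2$.

If $\ell\ge2$, no constraint is needed, and by density we may take $f$ smooth. Integrating the mixed term by parts,
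\[
0\le\int_0^1\big(rf'-2(1-r^2)f\big)^2dr=\int_0^1\big(r^2(f')^2+6f^2-(14-4r^2)\,r^2f^2\big)\,dr.
\]
We conclude since $\ell(\ell+1)\ge6$ and $14-4r^2\ge10$.
\end{proof}

\subsection{Functions of low energy}
Let $a\in[1/2,1)$. We call $u\in\K$ \emph{$a$-centered} if the map $y\mapsto\int_{B_a(y)}u\,dx$ attains its maximum at $y=0$. This map is $C^1$, with gradient $\int_{B_a(y)}\nabla u\,dx$, and it tends to zero at infinity. Hence every $u\in\K$ has an $a$-centered translate, and by the divergence theorem an $a$-centered function satisfies
\begin{equation}\label{eq:centered}
\int_{\partial B_a}u(x)\,x\,d\mathcal H^2=0.
\end{equation}

\begin{lemma}\label{le:compact}
For all $a\in[1/2,1)$ and $\eta>0$ there is $\delta\in(0,1]$ such that every $a$-centered $u\in\K$ with $\|u\|_2=1$ and $\|\nabla u\|_2^2\le\pi^2+\delta$ satisfies
\[
\int_{B_a}u\,dx\ge\frac1C\qquad\text{and}\qquad|B\setminus\{u>0\}|\le\eta.
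\]
\end{lemma}

\begin{proof}
Tile $\R^3$ by cubes $T$ of side $1/2$. Each of them lies in a ball of radius $a$, so $\int_Tu\le\int_{B_a}u$. Summing the Poincar\'e inequalities $\int_Tu^2\le\frac1{4\pi^2}\int_T|\nabla u|^2+8(\int_Tu)^2$, and using $\|u\|_1\le|B|^{1/2}$, we find
\[
1\le\frac{\pi^2+1}{4\pi^2}+8|B|^{1/2}\int_{B_a}u\,dx.
\]
This is the first bound.

If the second bound fails for every $\delta$, there are $a$-centered $u_k\in\K$ with $\|u_k\|_2=1$, $\|\nabla u_k\|_2^2\to\pi^2$ and $|B\setminus\{u_k>0\}|>\eta$. Along a subsequence, $u_k\to u$ weakly in $H^1(\R^3)$ and almost everywhere. The sequence is bounded in $L^6$, so it converges in $L^2$ on every set of finite measure. Hence $u\in\K$ is $a$-centered, and $u\not\equiv0$ by the first bound.

Let $A:=\{u>0\}$ and $f_k:=(u_k-(1+\eps)u)_+$, with $\eps\in(0,1)$. Outside $A$ we have $f_k=u_k$. At almost every point of $A$ we have $f_k=0<u_k$ for large $k$. Therefore
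\[
\limsup_k|\{f_k>0\}|\le|B|-|A|,\qquad\liminf_k\|f_k\|_2^2\ge1-\|u\|_2^2.
\]
Moreover, by weak convergence,
\[
\|\nabla f_k\|_2^2\le\|\nabla u_k-(1+\eps)\nabla u\|_2^2\longrightarrow\pi^2-(1-\eps^2)\|\nabla u\|_2^2.
\]
We apply \eqref{eq:fk} to $u$ and to $f_k$, and let $k\to\infty$ and then $\eps\to0$, to obtain
\[
0\le\pi^2-\|\nabla u\|_2^2\le\pi^2\big(1-\|u\|_2^2\big)\le\Big(1-\frac{|A|}{|B|}\Big)^{2/3}\big(\pi^2-\|\nabla u\|_2^2\big).
\]
Since $|A|>0$, all these terms vanish, and so $u$ is a translate of $w_0$. As $w_0$ is strictly decreasing on $[0,1]$, its only $a$-centered translate is $w_0$ itself. Thus $u_k\to w_0>0$ almost everywhere in $B$, which contradicts $|B\setminus\{u_k>0\}|>\eta$.
\end{proof}

\section{A coercivity estimate for the frozen energy}\label{sec:coercive}

For $u\in\K$ we write $\Om_u:=\{u>0\}$ and
\[
Q(u):=\int\big(|\nabla u|^2-cu^2\big)\,dx,\qquad
N(u):=\int_{\Om_u}|\nabla(u-z)|^2\,dx+\int_{\Om_u\Delta B}|z|\,dx.
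\]
The goal of this section is to bound $Q$ from below by a multiple of $N$. The only fact about $\Om_u$ needed in the computations is that $u=0$ and $\nabla u=0$ almost everywhere outside it.

\begin{lemma}\label{le:identity}
For every $u\in\K$,
\begin{multline*}
Q(u)=\int_{\Om_u}|\nabla(u-z)|^2\,dx+\int\big(|\nabla z|^2-\beta^2\big)(\chi_B-\chi_{\Om_u})\,dx\\
+\beta^2\big(|B|-|\Om_u|\big)-\int c\,(u-w)^2\,dx.
\end{multline*}
\end{lemma}

\begin{proof}
Testing \eqref{eq:z} with $u$ and with $w$, we get
\begin{align*}
\int_{\Om_u}|\nabla(u-z)|^2\,dx&=\int|\nabla u|^2\,dx-2\int cwu\,dx+\int_{\Om_u}|\nabla z|^2\,dx,\\
\int c\,(u-w)^2\,dx&=\int cu^2\,dx-2\int cwu\,dx+\int_B|\nabla z|^2\,dx.
\end{align*}
Subtract the second line from the first, and write $|\nabla z|^2=(|\nabla z|^2-\beta^2)+\beta^2$.
\end{proof}

The quantity $N(u)$ does not control $\|\nabla(u-w)\|_2^2$, since the cost $|z|$ of a point of $\Om_u\Delta B$ degenerates at $\partial B$. It does control $u-w$ in a norm stronger than $L^2$, and this is the key point of the proof.

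\begin{lemma}\label{le:sobolev}
For every $u\in\K$ we have $\|u-w\|_3^2\le CN(u)$.
\end{lemma}

\begin{proof}
Write $N=N(u)$ and $z=w-z_-$, where $z_-:=\max\{-z,0\}$ vanishes in $B$. The function
\[
\Phi:=u^2-2uz+w^2=(u-w)^2+2uz_-\ge(u-w)^2
\]
belongs to $W^{1,1}(\R^3)$ and vanishes outside $\Om_u\cup B$. Its gradient is
\[
\nabla\Phi=2(u-z)\nabla(u-z)\,\chi_{\Om_u}+2z\nabla z\,(\chi_B-\chi_{\Om_u}).
\]
Let $X:=\|\Phi\|_{3/2}<\infty$. Since $(u-z)^2=\Phi+z_-^2$, $|\Om_u\cup B|\le2|B|$ and $z$ is bounded, H\"older's inequality gives
\[
\int_{\Om_u}(u-z)^2\,dx\le\int\Phi\,dx+C\int_{\Om_u\setminus B}|z|\,dx\le C(X+N).
\]
By the Sobolev inequality in $W^{1,1}(\R^3)$, the Cauchy--Schwarz inequality and the bound on $\nabla z$,
\[
X\le C\|\nabla\Phi\|_1\le C(X+N)^{1/2}N^{1/2}+CN\le\tfrac12X+CN.
\]
Hence $\|u-w\|_3^2\le X\le CN$.
\end{proof}

\begin{proposition}\label{prop:coercive}
There are universal $a\in[a_0,1)$ and $\eta>0$ such that $Q(u)\ge N(u)/200$ for every $u\in\K$ with
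\begin{equation}\label{eq:hyp}
\int_{B_a}u\,dx=\int_{B_a}w\,dx,\qquad\int_{\partial B_a}u(x)\,x\,d\mathcal H^2=0,\qquad|B\setminus\Om_u|\le\eta.
\end{equation}
\end{proposition}

\begin{proof}
We choose $a$ and $\eta$ at the end; the constants $C$ do not depend on them. Let $v:=u-w$, $N:=N(u)$ and $H:=B_a\setminus\Om_u$. By Lemma~\ref{le:ball}(iii),
\[
\big(|\nabla z|^2-\beta^2\big)(\chi_B-\chi_{\Om_u})\ge|z|\,\chi_{\Om_u\Delta B}\qquad\text{a.e. outside }H,
\]
and on $H$ both sides are bounded. Since $|\Om_u|\le|B|$ and $c\le99/10$, Lemma~\ref{le:identity} yields
\begin{equation}\label{eq:lower}
Q(u)\ge N-C|H|-\frac{99}{10}\int v^2\,dx.
\end{equation}

In $B_a\cap\Om_u$ we have $\nabla v=\nabla(u-z)$, while $\nabla v=-\nabla w$ is bounded on $H$. As $w$ is radial, \eqref{eq:hyp} allows us to apply Lemma~\ref{le:poincare} to $v$, and so
\[
10\int_{B_a}v^2\,dx\le\int_{B_a}|\nabla v|^2\,dx\le N+C|H|.
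\]
Outside $B_a$, the function $v$ vanishes off $(B\setminus B_a)\cup(\Om_u\setminus B)$, and $|\Om_u\setminus B|\le|B\setminus\Om_u|\le\eta$. By H\"older's inequality and Lemma~\ref{le:sobolev},
\[
\int_{\R^3\setminus B_a}v^2\,dx\le C(1-a+\eta)^{1/3}N.
\]
Finally $|H|\le\eta$, and $|v|=w\ge(1-a)/C$ on $H$. In the same way,
\[
|H|\le\frac{C}{(1-a)^2}\int_Hv^2\,dx\le\frac{C\eta^{1/3}}{(1-a)^2}\,N.
\]
Inserting these three bounds into \eqref{eq:lower}, we arrive at
\[
Q(u)\ge\Big(\frac1{100}-C(1-a+\eta)^{1/3}-\frac{C\eta^{1/3}}{(1-a)^2}\Big)N.
\]
It remains to take first $a$ close to $1$, and then $\eta$ small.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a$ and $\eta$ be as in Proposition~\ref{prop:coercive}, and let $\delta$ be given by Lemma~\ref{le:compact}. By Lemma~\ref{le:ball}(i) there is $q^*\in(0,q_0]$ such that $E_q(w)\le\pi^2+\delta/2$ for $q\le q^*$. Let $q\le q^*$, $|\Om|=|B|$, and $u\in H^1_0(\Om)$ with $\|u\|_2=1$. We claim that
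\begin{equation}\label{eq:claim}
E_q(u)-E_q(w)\ge\sigma\,\mathcal A(\Om)^2
\end{equation}
for a universal $\sigma>0$. Replacing $u$ by $|u|$, we may assume $u\in\K$.

If $\|\nabla u\|_2^2>\pi^2+\delta$, the left-hand side of \eqref{eq:claim} is at least $\delta/2$, and we are done since $\mathcal A(\Om)\le2$. Otherwise, translate $u$ and $\Om$ so that $u$ is $a$-centered. By Lemma~\ref{le:compact} and \eqref{eq:centered}, the function $tu$ satisfies \eqref{eq:hyp} for
\[
t:=\frac{\int_{B_a}w\,dx}{\int_{B_a}u\,dx}\in(0,C].
\]
Expanding $D(u^2,u^2)$ around $w^2$, and using $\|u\|_2=1$ and the definition of $\lambda$, we find
\[
E_q(u)-E_q(w)=Q(u)+\frac q2D(u^2-w^2,u^2-w^2).
\]
The last term is nonnegative, so Proposition~\ref{prop:coercive} gives
\begin{equation}\label{eq:final}
E_q(u)-E_q(w)\ge Q(u)=t^{-2}Q(tu)\ge\frac1CN(tu)\ge\frac1C\int_{B\setminus\Om}w\,dx.
\end{equation}
Let $m:=|B\setminus\Om|=\frac12|\Om\Delta B|$. The shell $\{1-s<r<1\}$ has measure at most $4\pi s$, so at least half of $B\setminus\Om$ lies in $\{1-r\ge m/(8\pi)\}$. By Lemma~\ref{le:ball}(ii), $\int_{B\setminus\Om}w\,dx\ge m^2/C$, and \eqref{eq:claim} follows.

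Taking the infimum over $u$, we get $E_q(\Om)\ge E_q(w)+\sigma\mathcal A(\Om)^2$. Since $E_q(w)\ge E_q(B)$, this proves \eqref{eq:main}. Thus $B$ is optimal, and every optimal set has zero asymmetry, that is, it coincides almost everywhere with a translate of $B$.
\end{proof}

\begin{remark}
For an open or quasi-open optimal set $\Om$, the exceptional set even has zero capacity. Indeed, after a translation $|\Om\Delta B|=0$, so $H^1_0(\Om)$ is a closed subspace of $H^1_0(B)$. A quasi-open set is the positivity set of a function in $H^1_0(\Om)$ up to zero capacity (see \cite[Chapter 3]{HenrotPierre}), whence $\Om\subset B$ quasi-everywhere. Moreover $E_q(\Om)=E_q(w)$ is attained by some $u\ge0$. By \eqref{eq:final} and Lemma~\ref{le:sobolev}, $u$ is a translate of $w$, and so $u=w$ because $u\in H^1_0(B)$. As $w>0$ in $B$, also $B\subset\Om$ quasi-everywhere.
\end{remark}

\end{document}
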